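\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\def\MR{\mathbb R}
\def\MZ{\mathbb Z}
\def\Diff{{\rm Diff}}
\def\Homeo{{\rm Homeo}}
\def\Mob{\mbox{\rm M\"ob}}
\def\Var{{\rm Var}}
\def\sgn{{\rm sgn}}
\def\Im{{\rm Im}}

\title[String quantization: Invariance vs.\ continuity]{String
  quantization:\\ Invariance vs.\ continuity for arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the reparametrisation invariant states on the Weyl
  algebra of the closed bosonic string, without assuming any
  continuity. For a Euclidean target, Thiemann's polymer state is the
  only one. It is already singled out by invariance under the M\"obius
  group and any one further diffeomorphism. For a Minkowski target
  there are additional invariant states supported on null directions,
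  and Lorentz invariance removes them in three or more dimensions. We
  then ask how much invariance is compatible with continuity. A group
  of diffeomorphisms that preserves a continuous state also preserves
  a Fock state, and it is topologically conjugate to a group of
  M\"obius transformations. Finally, in the example of a single kink,
  we show that the average of a Weyl operator over $N$ iterates of a
  diffeomorphism decays in norm with an exponent equal to the
  conformal weight of the associated vertex operator.
\end{abstract}
\maketitle

\section{Introduction}
In a quantum theory of gravity one would like diffeomorphisms to leave
physical states unchanged, and one would like the fields to exist as
operators. String theory and loop quantum gravity give different
weight to these two wishes. The world-sheet of the bosonic string is a
good place to find out whether both can be granted, since it is a
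diffeomorphism invariant field theory whose algebra of fields is known
exactly.

Thiemann \cite{Thiemann} quantized this theory by loop methods and
found no anomaly in any dimension. Helling and Policastro \cite{HP}
traced the difference from the textbook treatment to the choice of a
state on the Weyl algebra of the currents. The polymer state is
invariant under all reparametrisations but is discontinuous, so there
are no field operators. The Fock vacuum is continuous but is invariant
only under the M\"obius group, and the diffeomorphisms act with a
central charge. This is a comparison of two examples. It does not tell
us whether some third state has the virtues of both, and both papers
leave the search for further states open.

Later work points in both directions. There are uniqueness theorems
for the invariant state of loop quantum gravity
\cite{LOST,Fleischhack}, but they concern a different algebra and
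assume that the fluxes exist as operators. For other choices of
gravitational variables, invariant Fock states have been constructed
\cite{ThiemannFock}. For the string itself, Fairbairn, Noui and
Sardelli \cite{FNS} proposed a route towards states that are both
invariant and weakly continuous. On the mathematical side, the trace
is known to be the only state on an irrational noncommutative torus
that is invariant under the symplectic group \cite{BMP,BM}.

Two recent papers are closest to our method. Crismale, Del Vecchio,
Griseta and Rossi \cite{CDGR} classified the states on the infinite
noncommutative torus that are invariant under increasing relabellings
of the generators. They use that a non-trivial commutation phase
forces ergodic averages to vanish. In \cite{Memory}, continuous
translation invariant states are excluded for gravitational modes with
memory, because the symplectic product of a step-like function with
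its distant translates does not tend to zero. Our first lemma is a
form of the same mechanism. Test functions on the circle have no steps
at infinity, but diffeomorphisms can compress any piece of them into a
step.

In this paper we replace the comparison of two states by statements
about all states. For one target coordinate, the polymer state is the
only invariant one. Any representation with invariant vectors
therefore contains Thiemann's. In Minkowski space we describe all
invariant states in terms of classical data. We show that the polymer
state is the only Lorentz invariant one among them precisely when the
dimension is at least three. In these dimensions uniqueness also holds
for the algebra of step functions used in \cite{Thiemann}.

Next we allow an arbitrary group $H$ of diffeomorphisms. If $H$
preserves a continuous state, Gaussian or not, then it preserves a
Fock state. From this we deduce that $H$ is topologically conjugate to
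a subgroup of the M\"obius group. Thus, up to a continuous change of
coordinate, no continuous state has more symmetry than the usual
vacuum. We also find the exact rate at which approximate invariance
suppresses the expectation value of a Weyl operator. To our knowledge
these results are new.

Section 2 fixes the notation and proves uniqueness for one coordinate.
Section 3 treats continuous states and section 4 the Minkowski target.
Section 5 contains the quantitative example and section 6 our
conclusions.

A word on the level of rigour: Apart from standard analysis, we quote
only two theorems on groups of circle homeomorphisms, and we state
them where they are needed. Everything else is derived from the Weyl
relations. Each result is recorded at the end of its derivation.

\section{Invariant states of the string}
We use the setting of \cite{HP} and for now keep one chirality of one
target coordinate. The current is smeared with smooth real functions
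on $S^1=\MR/2\pi\MZ$. We remove the zero mode by identifying functions
that differ by a constant. The resulting Fr\'echet space $M$ has the
symplectic form
\begin{equation*}
  \sigma(f,g)=\int_{S^1} f\,dg .
\end{equation*}
The Weyl C*-algebra $\cal W$ is generated by unitaries $W(f)$ with
\begin{equation}
  \label{eq:Weyl}
  W(f)W(g)=e^{\frac i2\sigma(f,g)}W(f+g),\qquad W(f)^*=W(-f).
\end{equation}
Every normalised positive functional on the span of the $W(f)$ extends
to a state. We write $\Diff$ and $\Homeo$ for the groups of
orientation preserving diffeomorphisms and homeomorphisms of the
circle, the latter with the uniform topology, and $\Mob$ for the
M\"obius group. A diffeomorphism $S$ acts by $Sf=f\circ S^{-1}$ and
$\alpha_S(W(f))=W(Sf)$.

The polymer state is given by $\omega_P(W(f))=0$ for all $f\ne0$. The
Fock vacuum is
\begin{equation}
  \label{eq:Fock}
  \omega_F(W(f))=e^{-\frac14\|f\|_F^2},\qquad
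  \|f\|_F^2=2\pi\sum_{n\in\MZ}|n|\,|\hat f_n|^2 ,
\end{equation}
where $f=\sum_n\hat f_ne^{inx}$. A state is called regular if
$t\mapsto\omega(W(tf))$ is continuous for each $f$. This is the form
of continuity needed for field operators to exist. We will not
distinguish in notation between elements of $\cal W$ and the operators
that represent them. If $\omega$ is invariant under a subgroup $H$,
its GNS space has a cyclic vector $\Omega$ and a unitary
representation $U(S)A\Omega=\alpha_S(A)\Omega$ of $H$.

Our basic tool is a failure of two limits to commute. Such failures
are a classical obstruction to representations on Hilbert space; see
\cite{Megrelishvili} for a related phenomenon for homeomorphisms of an
interval. Let us say that two sequences $f_n$ and $g_n$ in $M$ have
{\em exchange angle} $\vartheta$ if, for some number $\theta$,
\begin{equation*}
  \sigma(f_n,g_m)\to\cases{\theta&as $n>m\to\infty$,\cr
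    \theta+\vartheta&as $m>n\to\infty$.}
\end{equation*}
Take any representation and any free ultrafilter on the positive
integers. Let $T$ and $T'$ be the weak operator limits of $W(f_n)$ and
$W(g_n)$ along it. They exist because the unit ball is weakly compact.
By (\ref{eq:Weyl}),
\begin{equation*}
  W(f_n)^*W(g_m)=e^{-i\sigma(f_n,g_m)}\,W(g_m)W(f_n)^* .
\end{equation*}
The adjoint is weakly continuous, and so is the product in each factor
separately. Taking the limit first in $n$ and then in $m$ gives
$T^*T'=e^{-i\theta}T'T^*$. The opposite order gives
$T^*T'=e^{-i(\theta+\vartheta)}T'T^*$. If the two phases differ, both
sides vanish. For $g_n=f_n$ this means $T=0$ for every ultrafilter.

\begin{lemma}
  \label{lem:exchange}
  If $f_n$ and $g_n$ have exchange angle $\vartheta\notin2\pi\MZ$,
  then $T^*T'=0$. If moreover $g_n=f_n$, then $W(f_n)\to0$ weakly in
  every representation.
\end{lemma}

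We now produce such sequences inside a single orbit. As a Stieltjes
integral, $\sigma$ is defined and antisymmetric on continuous
functions of bounded variation. It satisfies
\begin{equation}
  \label{eq:BV}
  |\sigma(F,G)-\sigma(\tilde F,\tilde G)|\le
  \|F-\tilde F\|_\infty\Var\, G+\|G-\tilde G\|_\infty\Var\,\tilde F .
\end{equation}
By a monotone map we mean a continuous non-decreasing
$\varphi\colon\MR\to\MR$ with $\varphi(x+2\pi)=\varphi(x)+2\pi$. Such
a map is a uniform limit of lifts of homeomorphisms, and
$\Var(f\circ\varphi)=\Var\,f$.

Fix $a<b<a+2\pi$ and put $x_n=\pi(1-1/n)$. Let $\varphi_n$ be the
monotone map that equals $a$ on $[0,x_n]$, rises linearly to $b$ on
$[x_n,x_{n+1}]$, equals $b$ on $[x_{n+1},\pi]$ and rises linearly to
$a+2\pi$ on $[\pi,2\pi]$. Write $\Delta g=g(b)-g(a)$. On $[0,\pi]$ the
function $g\circ\varphi_m$ varies only in $[x_m,x_{m+1}]$, where
$f\circ\varphi_n$ is constant for $n\ne m$. Hence
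\begin{equation*}
  \sigma(f\circ\varphi_n,g\circ\varphi_m)=\int_b^{a+2\pi}f\,dg+
  \cases{f(a)\Delta g&for $n>m$,\cr f(b)\Delta g&for $m>n$.}
\end{equation*}
If $H\subset\Diff$ is dense in $\Homeo$, we can choose $S_n\in H$
within uniform distance $1/n$ of $\varphi_n$. By (\ref{eq:BV}),
replacing the $\varphi_n$ by the $S_n$ changes the left hand side by
$O(1/n+1/m)$.

\begin{lemma}
  \label{lem:arc}
  Let $H\subset\Diff$ be dense in $\Homeo$ and let $a<b<a+2\pi$. There
  are $S_n\in H$ such that, for all $f$ and $g$, the sequences
  $f\circ S_n$ and $g\circ S_n$ have exchange angle
  $\Delta f\,\Delta g$.
\end{lemma}

If $f$ is not constant, continuity allows us to choose the arc so that
$0<(\Delta f)^2<2\pi$. The two lemmas then show that
$\omega(W(f\circ S_n))\to0$ for every state $\omega$. The same follows
for every bounded linear functional, since it is a linear combination
of states. For an invariant functional the sequence is constant, so
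the functional vanishes on $W(f)$.

Density is a weak requirement. Giblin and Markovic \cite[Theorem
1.3]{GM} proved that $\Mob$ is a maximal closed subgroup of $\Homeo$.
Thus $\Mob$ and any one diffeomorphism outside it generate a dense
subgroup. We have proved:

\begin{theorem}
  \label{thm:unique}
  Let $H\subset\Diff$ be dense in $\Homeo$. Every $H$-invariant
  bounded linear functional on $\cal W$ is a multiple of $\omega_P$.
  In particular, $\omega_P$ is the only diffeomorphism invariant
  state. It is also the only state invariant under $\Mob$ and any one
  further diffeomorphism.
\end{theorem}

Let us see what this means for Dirac quantization. Take any
representation of $\cal W$ with unitary implementers $U(S)$, possibly
containing additional fields. Let ${\cal H}_{\rm inv}$ be the space of
vectors fixed by all $U(S)$. For $\psi,\psi'\in{\cal H}_{\rm inv}$ the
theorem gives
\begin{equation*}
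  \langle\psi,A\psi'\rangle=\omega_P(A)\,\langle\psi,\psi'\rangle .
\end{equation*}
The subrepresentation generated by ${\cal H}_{\rm inv}$ is therefore
the polymer representation tensored with ${\cal H}_{\rm inv}$. In
particular, for $f\ne0$, the vector $W(f)\psi$ is orthogonal to its
image under every sufficiently small non-trivial rotation. There is
then no generator $L_0$. The absence of a Hamiltonian, which was
exhibited for the polymer oscillator in \cite{HP}, thus holds for the
string in every such quantization with ${\cal H}_{\rm inv}\ne0$.

Conversely, a regular representation has no invariant vector, not even
up to a phase, and cancelling the central charge does not change this.
Nor does an indefinite product $[\cdot,\cdot]$ help, as long as it is
bounded in the Hilbert norm. If $A\mapsto[\psi,A\psi]$ is invariant,
then $[\psi,W(tf)\psi]=0$ for $t\ne0$ and $f\ne0$, and regularity
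forces $[\psi,\psi]=0$.

\section{Continuous states and the M\"obius group}
The Fock vacuum is regular and M\"obius invariant, and by theorem
\ref{thm:unique} no regular state is invariant under a strictly larger
group. This leaves the many subgroups $H\subset\Diff$ that do not
contain $\Mob$. To deal with them we first show that it is enough to
consider Fock states.

By a Fock state we mean $\omega(W(f))=\exp(-\frac14\langle
f|f\rangle)$, where $M$ is embedded as a dense real subspace of a
complex Hilbert space $\cal K$ with $\Im\langle
f|g\rangle=\sigma(f,g)$. If this state is invariant, $H$ preserves the
real and the imaginary part of the scalar product, and so it acts on
$\cal K$ by unitaries. For a state with finite second moments one
could obtain an invariant Gaussian from the two-point function. A
regular state need not have any moments, so we proceed differently.

Let $B(H)$ be the Fourier--Stieltjes algebra of the discrete group $H$
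\cite{Eymard}. It consists of the functions
$S\mapsto\langle\xi,V(S)\zeta\rangle$, with $V$ a unitary
representation, and its norm is the infimum of $\|\xi\|\,\|\zeta\|$.
It is a unital Banach algebra under pointwise multiplication. Complex
conjugation is an isometry, and the norm dominates the supremum norm.

Suppose that $\omega$ is regular and $H$-invariant. Fix $f,g\in M$ and
consider the functions
\begin{eqnarray*}
  \beta_{f,g}(S)=\sigma(f,Sg),\\
  b_t(S)=\omega\big(W(-tf)W(tSg)\big)
  =\langle W(tf)\Omega,U(S)W(tg)\Omega\rangle,\\
  c_t(S)=\omega\big(W(tSg)W(-tf)\big)
  =\overline{\langle W(-tf)\Omega,U(S)W(-tg)\Omega\rangle}.
\end{eqnarray*}
The Weyl relations give $b_t=e^{-it^2\beta_{f,g}}c_t$. Both $b_t$ and
$c_t$ lie in $B(H)$. Since $U(S)\Omega=\Omega$, their distance from
$1$ in this algebra is at most
\begin{equation*}
  \|W(tf)\Omega-\Omega\|+\|W(tg)\Omega-\Omega\| .
\end{equation*}
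By regularity this is less than $1/2$ for $|t|\le t_0$, with some
$t_0>0$. For these $t$ the logarithmic series for $b_t$ and $c_t$
converge in $B(H)$. For fixed $S$, the number
\begin{equation*}
  t^2\beta_{f,g}(S)-i\big(\log b_t(S)-\log c_t(S)\big)
\end{equation*}
lies in $2\pi\MZ$, depends continuously on $t$ and vanishes at $t=0$.
It therefore vanishes at $t_0$, and we conclude that
$\beta_{f,g}\in B(H)$.

Now assume only that $\beta_{f,g}\in B(H)$ for all $f$ and $g$. Each
value $\beta_{f,g}(S)$ is continuous in $f$ and $g$. By the closed
graph theorem, the bilinear map $M\times M\to B(H)$ is separately
continuous, and hence jointly continuous because $M$ is a Fr\'echet
space. Let $e_1,e_2,\dots$ be the basis $\cos x,\sin x,\cos2x,\dots$.
Then $\|\beta_{e_m,e_n}\|<C(mn)^r$ for some $C$ and $r$, and we may
write
\begin{equation*}
  \beta_{e_m,e_n}(S)=\langle\xi_{mn},V_{mn}(S)\zeta_{mn}\rangle,
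\end{equation*}
with $\|\xi_{mn}\|\le Cm^{r+1}/n$ and $\|\zeta_{mn}\|\le n^{r+1}/m$.
The coefficients of a smooth $f=\sum_mf^me_m$ decay faster than any
power. Thus $\xi(f)=\bigoplus_{m,n}f^m\xi_{mn}$ and
$\zeta(f)=\bigoplus_{m,n}f^n\zeta_{mn}$ are vectors in the direct sum
$V$ of the $V_{mn}$, and
\begin{equation}
  \label{eq:factor}
  \sigma(f,Sg)=\langle\xi(f),V(S)\zeta(g)\rangle
\end{equation}
for all $f$, $g$ and $S$. Define
\begin{equation*}
  q(f)^2=\inf\Big(\Big\|\sum_jV(S_j)\xi(f_j)\Big\|^2
  +\Big\|\sum_jV(S_j)\zeta(f_j)\Big\|^2\Big),
\end{equation*}
where the infimum runs over all finite decompositions $f=\sum_jS_jf_j$
with $S_j\in H$. This is the quotient of an invariant Hilbert seminorm
on $\MR[H]\otimes M$, so it is an invariant Hilbert seminorm on $M$.
For decompositions $f=\sum_jS_jf_j$ and $g=\sum_kS'_kg_k$, equation
(\ref{eq:factor}) gives
\begin{equation*}
  \sigma(f,g)=\Big\langle\sum_jV(S_j)\xi(f_j),
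  \sum_kV(S'_k)\zeta(g_k)\Big\rangle .
\end{equation*}
Hence $|\sigma(f,g)|\le q(f)q(g)$.

The last step is the usual passage from a quasi-free state to a pure
one \cite{MV}. On the real Hilbert space obtained by completing $M$
with respect to $q$ we have $\sigma(f,g)=(Af,g)_q$. Here $A$ is
bounded and skew, and it commutes with $H$. In the polar decomposition
$A=J|A|$, the operator $J$ is a complex structure on the orthogonal
complement of $\ker A$, and it commutes with $|A|$ and $H$. The form
\begin{equation*}
  \langle f|g\rangle=(f,|A|g)_q+i\sigma(f,g)
\end{equation*}
is an invariant scalar product for this complex structure. Dividing by
$\ker A$ and completing gives a space $\cal K$ in which $M$ is dense.
The map $M\to\cal K$ is injective because $\sigma$ is non-degenerate.
We have obtained an invariant Fock state, and Fock states are regular.

\begin{theorem}
  \label{thm:Fock}
  For any subgroup $H\subset\Diff$ the following are equivalent:
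  (a) $H$ preserves a regular state. (b) For all $f,g\in M$ the
  function $S\mapsto\sigma(f,Sg)$ belongs to $B(H)$. (c) $H$ preserves
  a Fock state.
\end{theorem}

We now turn this criterion into geometry. A group $H\subset\Homeo$ is
called a convergence group if every sequence in $H$ has a subsequence
$S_n$ of one of two kinds. Either $S_n$ converges uniformly to a
homeomorphism, or there are points $x$ and $y$ such that $S_n\to y$
locally uniformly away from $x$ and $S_n^{-1}\to x$ locally uniformly
away from $y$. The convergence group theorem
\cite{Tukia,Hinkkanen,Gabai,CJ} states that every such group is
conjugate in $\Homeo$ to a subgroup of $\Mob$. It has been applied in
a similar spirit to groups that preserve a geodesic current
\cite{Navas}.

Suppose that $H$ preserves a Fock state, and let $S_n$ be a sequence
in $H$. Lift the $S_n$ to $\MR$ with $S_n(0)\in[0,2\pi)$. By Helly's
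selection theorem we may assume that they converge at every point to a
non-decreasing, possibly discontinuous $\varphi$ with
$\varphi(x+2\pi)=\varphi(x)+2\pi$. Let $\Sigma$ be the weak limit,
along a free ultrafilter, of the unitaries $f\mapsto f\circ S_n$ on
$\cal K$. It is a complex linear contraction. Along the ultrafilter,
\begin{equation}
  \label{eq:zero}
  \lim_m\lim_n\sigma(f\circ S_n,f\circ S_m)
  =\Im\langle\Sigma f|\Sigma f\rangle=0 .
\end{equation}

The left hand side can also be computed directly. After the
substitution $y=S_m(x)$, dominated convergence gives
\begin{equation*}
  \lim_n\sigma(f\circ S_n,f\circ S_m)
  =\int_0^{2\pi}f\big(\varphi(S_m^{-1}y)\big)f'(y)\,dy .
\end{equation*}
At a jump $x$ of $\varphi$ put $a=\varphi(x-)$, $c=\varphi(x)$ and
$b=\varphi(x+)$. We call $(a,c)$ a lower gap and $(c,b)$ an upper gap,
provided they are not empty. Modulo $2\pi$, the gaps are disjoint open
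arcs.

Let $y\in(a,c)$. For large $m$ we have $S_m(x)>y$, and for any given
$x'<x$ we have $S_m(x')<y$ for large $m$. Thus $S_m^{-1}y$ tends to
$x$ from below, and $\varphi(S_m^{-1}y)\to a$. In the same way
$\varphi(S_m^{-1}y)\to b$ for $y\in(c,b)$. With countably many
exceptions, any other $y$ equals $\varphi(x)$ for exactly one $x$, at
which $\varphi$ is continuous. Then $S_m^{-1}y\to x$ and
$\varphi(S_m^{-1}y)\to y$. We use dominated convergence again and
subtract $\int ff'\,dy=0$, so that only the gaps contribute. Since
\begin{eqnarray*}
  \int_a^c(f(a)-f)\,df=-\frac12(f(c)-f(a))^2,\\
  \int_c^b(f(b)-f)\,df=\frac12(f(b)-f(c))^2,
\end{eqnarray*}
equation (\ref{eq:zero}) becomes
\begin{equation}
  \label{eq:gaps}
  \sum_{\rm upper\ gaps}(\Delta f)^2=\sum_{\rm lower\ gaps}(\Delta f)^2
\end{equation}
for all smooth $f$, where $\Delta f$ is the increment across the gap.

Suppose there is a gap. Test (\ref{eq:gaps}) with a function that
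rises by $1$ inside this gap, falls by $1$ inside a second, disjoint
open arc and is otherwise locally constant. The second arc cannot be a
gap of the same type, and it cannot be an arc that meets no gap. Hence
there are at most two gaps, and their closures cover the circle. So
$\varphi$ is either continuous, or it has a single jump of size $2\pi$
per period, or it has two jumps $x<x'<x+2\pi$ and is constant between
them.

The third case is excluded by the complex structure. Let $a$ and $b$
be the values of $\varphi$ on $(x,x')$ and $(x',x+2\pi)$. They are
distinct points of the circle, and
\begin{equation*}
  \Im\langle\Sigma f|g\rangle=\int f(\varphi(y))\,dg(y)
  =\big(f(a)-f(b)\big)\big(g(x')-g(x)\big).
\end{equation*}
Since $M$ is dense, the range of $\Sigma$ has real dimension one. This
is impossible for a complex linear operator.

In the second case, monotonicity shows that $S_n$ is a sequence of the
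second kind in the definition of a convergence group. In the first
case the convergence is uniform, again by monotonicity, and $\varphi$
must be injective. Otherwise it would be constant on a maximal
interval of length $\ell\in(0,2\pi)$. A pointwise limit of a
subsequence of the $S_n^{-1}$ would then have a jump of size $\ell$,
which we have just excluded for every sequence in $H$. Therefore $H$
is a convergence group.

For a converse, suppose that $\Phi H\Phi^{-1}\subset\Mob$, where
$\Phi\in\Homeo$ and $\Phi^{-1}$ is H\"older continuous with exponent
$\gamma>0$. For smooth $f$, the function $F=f\circ\Phi^{-1}$ is
H\"older continuous and of bounded variation, so
$\int|F(x+t)-F(x)|^2dx\le C|t|^{1+\gamma}$. It follows that the
M\"obius invariant quantity
\begin{equation*}
  \|F\|_F^2=\frac1{2\pi}\int\!\!\int
  \frac{|F(x)-F(y)|^2}{4\sin^2\frac12(x-y)}\,dx\,dy
\end{equation*}
is finite. The map $f\mapsto F$ preserves $\sigma$, and by Parseval's
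formula $\sigma$ is dominated by this norm. Hence
$\omega(W(f))=\exp(-\frac14\|F\|_F^2)$ is a regular invariant state.

\begin{theorem}
  \label{thm:Moebius}
  If a subgroup $H\subset\Diff$ preserves a regular state, then
  $\Phi H\Phi^{-1}\subset\Mob$ for some $\Phi\in\Homeo$. Conversely,
  if there is such a $\Phi$ with H\"older continuous inverse, then $H$
  preserves a regular state.
\end{theorem}

A non-trivial M\"obius transformation has at most two fixed points on
the circle. Thus no regular state is invariant under even one
non-trivial diffeomorphism with three or more fixed points. This
includes the flow of $\sin(kx)\,d/dx$ for any $k\ge2$, which is
generated by a single combination of $L_k$ and $L_{-k}$.

\section{Strings in Minkowski space}
We now let the test functions take values in $\MR^D$ with a
non-degenerate metric $\eta$, again modulo constants, and put
$\sigma(f,g)=\int\eta(f,dg)$. Lemma \ref{lem:exchange} is unchanged.
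Lemma \ref{lem:arc} holds, with the same proof, with exchange angle
$\eta(\Delta f,\Delta g)$. For a Euclidean target, theorem
\ref{thm:unique} therefore holds as it stands. In any signature, the
restrictions on regular states follow by looking at a single
coordinate. For Minkowski signature and $D\ge2$, however, uniqueness
fails, and we will now see exactly how.

For a null direction $k$, let $M_k$ be the space of test functions
$ku$ with $u$ a scalar function. On this space $\sigma$ vanishes. Let
$\chi$ be a diffeomorphism invariant positive definite function on the
additive group $M_k$ with $\chi(0)=1$, and define
\begin{equation*}
  \omega_{k,\chi}(W(f))=\cases{\chi(f)&for $f\in M_k$,\cr
    0&otherwise.}
\end{equation*}
To check positivity, write a finite sum of Weyl operators as
$A=\sum_jW(g_j)A_j$. Here the $g_j$ lie in different cosets of $M_k$,
and the $A_j$ lie in the span ${\cal A}_k$ of the $W(f)$ with
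$f\in M_k$. The cross terms drop out, so
$\omega_{k,\chi}(A^*A)=\sum_j\omega_{k,\chi}(A_j^*A_j)\ge0$. Thus
$\omega_{k,\chi}$ is an invariant state, which we call a light-cone
state. For $\chi=1$ the oscillators of $k\cdot X$ are sharply zero, as
in light-cone gauge. Another example is $\chi(ku)=\exp(-\Var\,u)$.

Now let $\omega$ be any invariant state and suppose that
$\omega(W(f))\ne0$. By the two lemmas,
$\eta(\Delta f,\Delta f)\in2\pi\MZ$ for every arc. Shrinking the arc
continuously shows that this number is zero, so all chords of the
curve $f$ are null. Two null vectors with null difference are
orthogonal, and in Minkowski space they are then parallel. Hence
$f\in M_k$ for some $k$.

It remains to see how different directions can be combined. Define
$p_k\in[0,1]$ by
\begin{equation*}
  1-p_k=\inf\{\omega(A^*A):A\in{\cal A}_k,\ \omega_P(A^*A)=1\}.
\end{equation*}
The functional $\omega-(1-p_k)\omega_P$ is positive on ${\cal A}_k$
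and takes the value $p_k$ on the unit. Hence
$\omega(W(f))=p_k\chi_k(f)$ for non-zero $f\in M_k$, with some
$\chi_k$ as above. We claim that $\sum_kp_k\le1$.

Take distinct directions $k_1,\dots,k_s$ and elements
$A_j\in{\cal A}_{k_j}$ with $\omega_P(A_j^*A_j)=1$. Choose disjoint
closed arcs $I_j$ and monotone maps $\psi_j$ that, as maps of the
circle, are constant outside $I_j$. Choose diffeomorphisms $R_{j,n}$
that converge uniformly to $\psi_j$ as $n\to\infty$. Let $A_{j,n}$ be
obtained from $A_j$ by replacing each test function $f$ with
$f\circ R_{j,n}$, and put $B_n=A_{1,n}\cdots A_{s,n}$. Expanding
$\omega(B_n^*B_n)$ gives finitely many terms, each a fixed coefficient
times a phase times
\begin{equation*}
  \omega\Big(W\Big(\sum_j(g_j-f_j)\circ R_{j,n}\Big)\Big),\qquad
  f_j,g_j\in M_{k_j}.
\end{equation*}
The phases tend to $1$. Indeed, $\sigma$ vanishes on each $M_{k_j}$,
and for $i\ne j$ we have $\sigma(f\circ\psi_i,g\circ\psi_j)=0$ and can
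use (\ref{eq:BV}). If $g_j\ne f_j$ for two values of $j$, the limiting
curve has non-zero chords in two different directions. The curve for
large $n$ then does not lie on a line either, and the term vanishes.
The terms with $g_j=f_j$ for all $j$ add up to $1$. By invariance, the
terms in which only the $j$th pair differs add up in the limit to
$\omega(A_j^*A_j)-1$. Therefore
\begin{equation*}
  0\le\lim_n\omega(B_n^*B_n)=1+\sum_j\big(\omega(A_j^*A_j)-1\big).
\end{equation*}
Taking the infimum over the $A_j$ proves the claim. In particular,
only countably many $p_k$ are non-zero. Comparing values on each
$W(f)$ gives:

\begin{theorem}
  \label{thm:Minkowski}
  For a Minkowski target of dimension $D\ge2$, the diffeomorphism
  invariant states are exactly the countable convex combinations
  \begin{equation*}
    \omega=\Big(1-\sum_kp_k\Big)\omega_P+\sum_kp_k\,\omega_{k,\chi_k}
  \end{equation*}
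  of the polymer state and light-cone states.
\end{theorem}

Finally we impose invariance under the proper orthochronous Lorentz
group. In $D=2$ the boosts fix both null directions, so the light-cone
states with $\chi=1$ survive. For $D\ge3$ we give an argument that
also covers Thiemann's choice of test functions.

Let $\omega$ be invariant under both groups, let $f\ne0$, and choose
an arc with $\Delta f\ne0$. There is a one-parameter group
$\Lambda(t)$ of Lorentz transformations for which the analytic
function $\eta(\Delta f,\Lambda(t)\Delta f)$ is not constant. If
$\Delta f$ has a spatial part we take rotations in a plane containing
that part, and otherwise we take boosts. This function lies in
$2\pi\MZ$ for only countably many $t$. We can therefore choose
$\Lambda_j=\Lambda(t_j)$ inductively such that
\begin{equation*}
  \eta(\Lambda_i\Delta f,\Lambda_j\Delta f)\notin2\pi\MZ
  \qquad\mbox{for all }i\ne j .
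\end{equation*}
Take $S_n$ from lemma \ref{lem:arc}. In the GNS representation, let
$T_j$ be the weak limit of $W(\Lambda_jf\circ S_n)$ along a fixed free
ultrafilter. By lemma \ref{lem:exchange}, the vectors $T_j\Omega$ are
mutually orthogonal. Their norms are at most $1$, and invariance gives
$\langle\Omega,T_j\Omega\rangle=\omega(W(f))$ for every $j$. Bessel's
inequality now forces $\omega(W(f))=0$.

The full closed string has a second chirality with symplectic form
$-\sigma$ and its own copy of $\Diff$, while the Lorentz group acts on
both chiralities together. Here we apply the $S_n$ only to a chirality
in which the test function is non-zero. The other one adds a constant
to $\sigma(f_n,g_m)$, which does not affect the exchange angle, and
the proof goes through.

Thiemann's test functions are step functions. We take their symplectic
form to be $\sum_x\eta(f(x),g(x+)-g(x-))$, with $f(x)$ the mean of the
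one-sided limits. Let $\Delta f$ be one of the jumps of $f$. Choose
$S_n$ so that this jump of $f\circ S_n$ sits at an increasing sequence
of points inside a small arc, while the other jumps stay where they
are. The sequences $\Lambda_if\circ S_n$ and $\Lambda_jf\circ S_n$
again have exchange angle $\eta(\Lambda_i\Delta f,\Lambda_j\Delta f)$,
and this does not depend on the prescription at coinciding jumps. The
same proof applies.

\begin{theorem}
  \label{thm:Lorentz}
  For a Minkowski target of dimension $D\ge3$, the polymer state is
  the only state of the string oscillators that is invariant under
  reparametrisations and Lorentz transformations. This holds for one
  or both chiralities, and for smooth test functions as well as for
  step functions. For $D=2$ it is false.
\end{theorem}

For step functions, Lorentz invariance cannot be replaced by a
Euclidean signature. Already for one coordinate, the functions with
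all jumps in $\sqrt{8\pi}\,\MZ$ form an invariant subgroup on which
$\sigma\in4\pi\MZ$. The functional that equals $1$ on these $W(f)$ and
$0$ on all others is a second invariant state, by the coset argument
above.

\section{A single kink as a testing ground}
The arguments so far used exact invariance under infinitely many
transformations. One might hope that a state could be nearly invariant
and still far from the polymer state. We will test this in the
simplest example, for which the answer can be given up to a constant
factor.

We return to one coordinate. Let $I$ be an open arc whose closure is
not the whole circle. Let $S$ be a diffeomorphism that is the identity
outside $I$ and moves every point of $I$ forward. We can choose a
smooth coordinate $t\in\MR$ on $I$ in which $S$ is the shift
$t\mapsto t+1$. Let $f$ be a test function that equals $w(t)$ on $I$.
Here $w$ is non-decreasing, $w'$ has support in $(0,1)$, and the total
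rise is $h$. We assume that
\begin{equation*}
  \nu=\frac{h^2}{2\pi}\in(0,1).
\end{equation*}
Let $a$ and $b$ be the ends of $I$. For $j<l$, the kink of $S^jf$
comes before that of $S^lf$, so
\begin{equation*}
  \sigma(S^jf,S^lf)=f(b)h+\frac12\big(f(a)^2-f(b)^2\big)
  =\frac{h^2}2=\pi\nu .
\end{equation*}
The operators $u_j=W(S^jf)$ thus obey the relations of the torus
studied in \cite{CDGR},
\begin{equation}
  \label{eq:anyon}
  u_j^*u_l=e^{-i\pi\nu}u_lu_j^*\qquad\mbox{for }j<l .
\end{equation}
We want the norm of $u_1+\cdots+u_N$.

For an upper bound we look for a substitute for the canonical
anticommutation relations, which hold at $\nu=1$. The idea is
suggested by the boundedness of smeared vertex operators of small
weight \cite{BMT,Rehren}. On $(0,1)$ define
\begin{equation*}
  \kappa(p)=p^{-\nu}+\sum_{r=1}^\infty
  \big((p+r)^{-\nu}-(r+1)^{-\nu}\big).
\end{equation*}
The terms of the sum are non-negative and are bounded by those of a
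telescoping series, so $p^{-\nu}\le\kappa(p)\le p^{-\nu}+1$. The
coefficients $\kappa_n=\int_0^1\kappa(p)e^{2\pi inp}dp$ satisfy
$\kappa_0\le2/(1-\nu)$. For $n\ne0$ the constants integrate to zero,
and
\begin{equation*}
  \kappa_n=\int_0^\infty p^{-\nu}e^{2\pi inp}dp
  =\frac{\Gamma(1-\nu)}{(2\pi|n|)^{1-\nu}}\,
  e^{\frac{i\pi}2(1-\nu)\sgn\,n}.
\end{equation*}
In particular, $e^{-i\pi\nu}\kappa_{-n}+\kappa_n=0$ for $n>0$. For
arbitrary complex numbers $c_j$ put
$u(p)=\sum_{j=1}^Nc_je^{-2\pi ijp}u_j$. Then
\begin{equation}
  \label{eq:CAR}
  \int_0^1\kappa(p)\big(u(p)^*u(p)+u(-p)u(-p)^*\big)\,dp
  =2\kappa_0\sum_{j=1}^N|c_j|^2 .
\end{equation}
Indeed, the coefficient of $\bar c_jc_l$ on the left is
$\kappa_{j-l}u_j^*u_l+\kappa_{l-j}u_lu_j^*$. It vanishes for $j<l$ by
(\ref{eq:anyon}), and the terms with $j>l$ are the adjoints of these.

Now let $\delta=1/(2N)$ and choose
$1/c_j=\int_0^\delta e^{-2\pi ijp}dp$. Then
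$\sum_ju_j=\int_0^\delta u(p)\,dp$ and
$|c_j|=\pi j/\sin(\pi j\delta)\le\pi N$. Both operators under the
integral in (\ref{eq:CAR}) are positive. For any unit vector $\psi$ in
any representation, the Cauchy--Schwarz inequality therefore gives
\begin{eqnarray*}
  \Big\|\sum_ju_j\psi\Big\|^2
  &\le\int_0^\delta p^\nu dp\int_0^\delta p^{-\nu}\|u(p)\psi\|^2dp\\
  &\le\delta^{1+\nu}\cdot2\kappa_0\,\pi^2N^3
  \le\frac{2\pi^2}{1-\nu}\,N^{2-\nu}.
\end{eqnarray*}

For a lower bound we use the Fock vacuum in a coordinate in which the
kinks are evenly spaced. Choose $R\in\Diff$ that maps $x\in[0,1]$ to
the point of $I$ with $t=Nx+1$, and let
$\omega(W(g))=\omega_F(W(g\circ R))$. For $1\le j<l\le N$ the function
$P=(S^lf-S^jf)\circ R$ vanishes outside $[0,1]$, and on $[0,1]$ it
equals $w(Nx+1-l)-w(Nx+1-j)$. With
$\tilde w(s)=\int w'(t)e^{-ist}dt$ and $\tau=(l-j)/N$, formula
(\ref{eq:Fock}) gives
\begin{equation*}
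  \|P\|_F^2=\frac2\pi\sum_{n=1}^\infty|\tilde w(n/N)|^2\,
  \frac{1-\cos n\tau}n .
\end{equation*}
For $n\le N$ we use $|\tilde w|\le h$ and Young's inequality
$\sum_{n=1}^N\cos(n\tau)/n\ge-1$. For $n>N$ we use
$|\tilde w(s)|\le C/s$. This yields $\|P\|_F^2\le4\nu\log N+C'$, where
$C'$ depends only on $w$. Since
$\omega(u_j^*u_l)=e^{-i\pi\nu/2}\omega_F(W(P))$, we find
\begin{equation*}
  {\rm Re}\,\omega(u_j^*u_l)\ge
  \cos\frac{\pi\nu}2\;e^{-C'/4}N^{-\nu}.
\end{equation*}
Summing over $j$ and $l$ bounds $\|\sum_ju_j\|^2$ from below by a
positive multiple of $N^{2-\nu}$.

\begin{theorem}
  \label{thm:rate}
  For a kink of height $h$ with $0<\nu=h^2/2\pi<1$, there is a $c>0$
  such that for all $N$
  \begin{equation*}
    c\,N^{-h^2/4\pi}\le\Big\|\frac1N\sum_{j=1}^NW(S^jf)\Big\|
    \le\pi\sqrt{\frac2{1-\nu}}\;N^{-h^2/4\pi}.
  \end{equation*}
\end{theorem}

In particular, suppose that in some state the expectation value of
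$W(f)$ changes by at most $\epsilon$ under each of $S,\dots,S^N$. Then
\begin{equation*}
  |\omega(W(f))|\le\epsilon+\pi\sqrt{\frac2{1-\nu}}\;N^{-h^2/4\pi}.
\end{equation*}
The exponent is familiar. In the Fock theory a kink of height $h$
regularises a vertex operator whose two-point function decays as
$|x|^{-\nu}$, so that its conformal weight is $h^2/4\pi$. We see that
this weight is encoded in the norm of the abstract C*-algebra, which
is the same in the polymer representation. We also see that a
reparametrised Fock vacuum attains this norm up to a constant factor.

\section{Conclusions}
The two quantizations compared in \cite{HP} turn out to be extreme
cases among all states of the string. Full invariance, together with
Lorentz invariance in three or more dimensions, leaves only the
polymer state. Continuity allows at most M\"obius invariance, up to a
topological change of coordinate, and whatever symmetry a continuous
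state has is shared by a Fock state. In particular, there is no
invariant and weakly continuous state on this algebra of the kind
sought in \cite{FNS}.

These statements concern states and normalisable invariant vectors.
They say nothing against physical states defined by Gupta--Bleuler
conditions, BRST cohomology or group averaging. They show that a
continuous quantization has to use some such weaker notion, even in
the critical dimension. They also do not say that continuity requires
a central charge. The Fock space tensored with its complex conjugate,
with $\cal W$ acting on the first factor, is a regular representation
in which the anomaly cancels, although it has no invariant vector.

Some questions remain. We have not determined which central charges
can occur in irreducible regular representations. Theorem
\ref{thm:Fock} gives an exact criterion for a group to preserve a
regular state, but we have not found the precise regularity of the
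conjugacy in theorem \ref{thm:Moebius} that corresponds to it. In
theorem \ref{thm:Minkowski} the functions $\chi_k$ describe classical
invariant random fields, which we have not attempted to list. Finally,
all our proofs use that kinks on a line can be ordered, so new ideas
would be needed in more than one spatial dimension.

\end{document}
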